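\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Qb}{\overline{\Q}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Div}{\mathrm{Div}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\Eis}{\mathrm{Eis}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\sm}[4]{\bigl(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\bigr)}

\begin{document}

\title{Rational cuspidal class groups in arbitrary weight}
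\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the order of the rational cuspidal class group of $X_1(N)$ in every weight $k \geqslant 2$ and every level $N \geqslant 5$, extending Brunault's formula for $k=2$. The group is defined by the residue map on an integral higher Chow group, and no prime is inverted. We also find its elementary divisors at the primes not dividing $\varphi(N)$. Finally, we show that the variant defined by Brunault on a Kuga--Sato variety agrees with this group away from $2N(k-2)!$, but is infinite for $k=3,4$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of the main results}

Let $N \geqslant 5$, and let $E$ be the universal elliptic curve over the modular curve $Y=Y_1(N)$ over $\Q$. The Galois invariant cuspidal divisors of degree $0$ on $X_1(N)$ generate a finite subgroup $\CC_1^\Q(N)$ of $J_1(N)(\Q)$. Brunault \cite[Theorem 1.1]{Bru26} expressed its order through a determinant formed with the Bernoulli polynomial $B_2$. He speculated that this is the case $k=2$ of a statement involving $B_k$, with Eisenstein symbols in place of modular units \cite[Section 6]{Bru26}. We prove such a statement.

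Let $k \geqslant 2$ and $n=k-2$, and let $E^n$ be the fibre power over $Y$. An \emph{oriented cusp} is a cusp in $X_1(N)(\Qb)$ together with an isomorphism between $\Gm$ and the identity component of the N\'eron fibre of $E$ at that cusp. Let $\Div_k$ be the group of Galois invariant $\Z$-valued functions on oriented cusps which are multiplied by $(-1)^k$ when the orientation is reversed. Each oriented cusp gives a boundary map from $\CH^{n+1}(E^n,n+1)$ to $\CH^n((\Gm^n)_{\Qb},n)$, and the iterated residue at the origin maps the latter group to $\Z$. We obtain Beilinson's residue map, with integer coefficients:
\[
\Res \colon \CH^{k-1}(E^{k-2},k-1) \longrightarrow \Div_k .
\]
The \emph{rational cuspidal class group of weight $k$}, written $\Cl_k(N)$, is the torsion subgroup of the cokernel of $\Res$. For $k \geqslant 3$ it is the whole cokernel. For $k=2$ the map $\Res$ takes a modular unit to its divisor, and $\Cl_2(N)=\CC_1^\Q(N)$ by \cite[Lemma 5.1]{Bru26}. This use of the N\'eron model is one of the two options raised in \cite[Section 6]{Bru26}. The other is the subject of Theorem \ref{thm KS}.

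Put $I=\{0,\ldots,\lfloor N/2 \rfloor\}$ for even $k$ and $I=\{1,\ldots,\lfloor (N-1)/2 \rfloor\}$ for odd $k$, and set
\[
w_a=\frac{N}{\gcd(a,N)}, \qquad D_{k,N}=\det\bigl(B_k(\{ab/N\})\bigr)_{a,b \in I}.
\]
Let $d_k$ be the denominator of $B_k/k$, where $B_k=B_k(0)$; thus $d_k=1$ for odd $k$. We write $\gcd(k,N^\infty)$ for the largest divisor of $k$ all of whose prime factors divide $N$.

\begin{theorem} \label{thm order}
For all integers $k \geqslant 2$ and $N \geqslant 5$, we have
\[
|\Cl_k(N)| = \frac{d_k \, N \gcd(k,N^\infty)}{\delta_{k,N}} \cdot |D_{k,N}| \cdot \prod_{a \in I} \frac{w_a^{k-1}}{k},
\]
where
\[
\delta_{k,N}=\begin{cases}
\frac{N^2}{24}\prod_{p \mid N}(1-p^{-2}) & \text{if } k=2,\\
2 & \text{if $k$ is odd and } N \equiv 2 \bmod 4,\\
2 & \text{if $k \geqslant 4$ is even and } 8 \mid N,\\
1 & \text{otherwise.}
\end{cases}
\]
\end{theorem}

This is a closed formula. Indeed, let $\mathcal{X}$ be the set of primitive Dirichlet characters $\chi$ with $\chi(-1)=(-1)^k$ and conductor $N_\chi \mid N$. By \cite[Theorem 4.1]{Bru26}, $D_{k,N}$ is non-zero and equals
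\[
\pm 2^{-\lfloor \frac{N-1}{2} \rfloor} \prod_{\chi \in \mathcal{X}} \; \prod_{d \mid N/N_\chi} \biggl( \frac{L(\chi,1-k)}{k N_\chi^{k-1}} \Bigl(\frac{N}{N_\chi}\Bigr)^{1/2} \prod_{p \mid d} \bigl(1-\overline{\chi}(p)p^{-k}\bigr) \biggr).
\]
For example, $\Cl_3(N)$ has order $1,1,8,6$ for $N=5,6,7,8$, and $\Cl_4(5)$ has order $13$.

Brunault also asked whether the factors of such a product reflect the structure of the group \cite[Section 1.2]{Bru26}. They do at every prime not dividing $\varphi(N)$.

\begin{theorem} \label{thm structure}
Let $k \geqslant 2$ and $N \geqslant 5$. Let $\ell \nmid \varphi(N)$ be a prime, and view the characters as taking values in $\OO=\Z_\ell[\zeta_{\varphi(N)}]$. There is an isomorphism of $\OO$-modules
\[
\Cl_k(N) \otimes \OO \cong \bigoplus_{\chi \in \mathcal{X}} \; \bigoplus_{d \mid N/N_\chi} \OO/(\OO \cap x_{\chi,d}\OO), \qquad x_{\chi,d}=L(\chi,1-k)\prod_{p \mid d}\bigl(1-\chi(p)p^k\bigr),
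\]
where the summand $(\chi,d)=(1,N)$ is omitted if $k=2$.
\end{theorem}

Our last result concerns the group $\CC_1^{k,\Q}(N)$ of \cite[Definition 6.1]{Bru26}, whose definition we recall in Section \ref{sec KS}. It was expected there to be finite, of order related to $D_{k,N}$.

\begin{theorem} \label{thm KS}
Let $k \geqslant 3$, $N \geqslant 5$ and $R=\Z[1/(2N(k-2)!)]$. Then $\CC_1^{k,\Q}(N) \otimes R \cong \Cl_k(N) \otimes R$. On the other hand, $\CC_1^{k,\Q}(N)$ surjects onto the Milnor $K$-group $K_{k-2}^M(\Q)/2$, and so is infinite for $k=3$ and $k=4$.
\end{theorem}

We do not determine $\CC_1^{k,\Q}(N)$ at the primes dividing $2N(k-2)!$. At the primes dividing $\varphi(N)$, we obtain an explicit presentation of $\Cl_k(N)$ (Theorem \ref{thm image}) but no closed form for its elementary divisors.

\subsection{Comparison with known results}

The case $k=2$ of Theorem \ref{thm order} is \cite[Theorem 1.1]{Bru26}, and we do not reprove it. Its predecessors, due to Klimek, Kubert--Lang, Yu and Takagi, are reviewed in \cite[Section 1.2]{Bru26}. It rests on Streng's description of the rational modular units \cite[Theorem 1.2]{Str23}, and most of our work goes into an analogue of that description for $k \geqslant 3$.

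Najman, Nie, Wei, Zhu and Zou \cite[Theorem 1.2]{NNWZZ26} have since proved that $J_1(N)(\Q)_{\mathrm{tors}}=\CC_1^\Q(N)$. Combined with their result, Theorem \ref{thm structure} gives the structure of the rational torsion of $J_1(N)$ away from $\varphi(N)$. Earlier work on the structure in weight $2$ includes \cite{YY10} for powers of a regular prime, \cite{Lup25} for prime level, and a presentation matrix for every level in \cite{HOY26}.

In higher weight, Beilinson \cite{Bei86} proved that $\Res \otimes \Q$ is surjective, and Schappacher and Scholl \cite{SS91} computed the residues of his symbols. Explicit classes in weight $3$ are constructed in \cite{GHLL26}. The corresponding integrality question in Betti cohomology is Harder's denominator problem, solved in level one in \cite{BS24}. Here we need the whole lattice of integral classes in level $N$, and we need it in motivic cohomology over $\Q$.

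Several of our tools are borrowed. The study of cuspidal groups through periods of Eisenstein series follows Stevens \cite{Ste82}. The construction of $\ell$-adic Eisenstein classes as Soul\'e twists of Siegel units is due to Kato \cite{Kat04} and Kings \cite{Kin15}. The bounded denominators argument in Section \ref{sec siegel} is that of Kubert and Lang \cite[Chapter 4]{KL81}.

\subsection{Organisation of the paper}

Section \ref{sec residue} states our description of the image of $\Res$. Section \ref{sec siegel} decides when an Eisenstein cocycle is integral on some congruence subgroup. Section \ref{sec cocycle} reduces motivic integrality to a condition on a single vector of periods, and Section \ref{sec periods} analyses this condition. Theorems \ref{thm order} and \ref{thm structure} are proved in Section \ref{sec class group}, and Theorem \ref{thm KS} in Section \ref{sec KS}. Unless stated otherwise, $k \geqslant 3$ from now on.

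\section{The residue map} \label{sec residue}

Let $P$ be the universal point of order $N$. We uniformise $Y(\C)$ by $\tau \mapsto (\C/(\Z\tau+\Z),\tau/N)$. The corresponding group $\Gamma \subset \SL_2(\Z)$ consists of the matrices congruent to $\sm{1}{0}{*}{1}$ modulo $N$. We write $q^\alpha=e^{2\pi i\alpha\tau}$.

A matrix $g=\sm{a}{b}{*}{*} \in \SL_2(\Z)$ defines an oriented cusp $g\infty$ of width $w_a$, at which $(E,P)$ is the Tate curve with the point $q^{a/N}\zeta_N^b$. The Galois orbits of oriented cusps are therefore indexed by $a \bmod N$. Let $V$ be the space of functions $f \colon \Z/N\Z \to \Q$ with $f(-a)=(-1)^kf(a)$. Then $\Div_k$ is the lattice of $\Z$-valued functions in $V$.

For $f \in V$, define $\rho_f \in V$ and a series $G_f$ by
\[
\rho_f(a)=-\frac{w_aN^n}{2k}\sum_{t \in \Z/N\Z} f(t)B_k\Bigl(\Bigl\{\frac{at}{N}\Bigr\}\Bigr), \qquad G_f=\rho_f(1)+\sum_{d,m \geqslant 1} f(d)d^{k-1}q^{dm/N}.
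\]
The map $f \mapsto \rho_f$ is bijective because $D_{k,N} \neq 0$. With $\hat f(v)=\sum_t f(t)\zeta_N^{-tv}$, the Lipschitz formula gives
\[
G_f=\frac{(k-1)!\,N^{k-1}}{2(-2\pi i)^k}\sum_{(u,v) \neq (0,0)}\frac{\hat f(v)}{(u\tau+v)^k}.
\]
Hence $G_f$ is an Eisenstein series of weight $k$ on $\Gamma$, and the constant term of $N^{-1}G_f|_kg$ is $\rho_f(a)/w_a$.

We use Beilinson's theorem in the following form (\cite[Section 3]{Bei86}; see also \cite{SS91} and \cite[Section 4]{KLZ20}). \emph{There is a class $\Eis_f \in \CH^{n+1}(E^n,n+1) \otimes \Q$ with residue $\rho_f$ and with de Rham realisation}
\[
(2\pi i)^{n+1}N^{-1}G_f(\tau)\,d\tau \wedge dz_1 \wedge \cdots \wedge dz_n.
\]
Here the sign of $\Res$ is chosen to agree with the residue of differential forms. After averaging, we may assume that the inversion of any factor of $E^n$, and the transposition of any two factors, multiply $\Eis_f$ by $-1$.

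Let $x,y$ be the standard basis of the $\Gamma$-module $\Z^2$ of column vectors. We identify $\Z^2$ with $H^1$ of a fibre of $E$, so that $dz=\tau x+y$. Put $L=(\Z^2)^{\otimes n}$ and $L_\ell=L \otimes \Z_\ell$. Let $L^{(j)} \subset L$ be spanned by the words in $x,y$ with exactly $j$ letters $x$, and let $\mm_j$ be the sum of these words. Thus $(\tau x+y)^{\otimes n}=\sum_j \tau^j\mm_j$, and the $\mm_j$ span the symmetric tensors.

The zero section splits the derived direct image of the constant sheaf along $E \to Y$ with integer coefficients. By the K\"unneth formula, $H^1(\Gamma,L)$ is a direct summand of $H^{n+1}(E^n(\C),\Z)$. Likewise $H^1(\pi_1(Y),L_\ell)$ is a direct summand of the continuous \'etale cohomology group $H^{n+1}(E^n,\Z_\ell(n+1))$, where $\pi_1(Y)$ acts on $L_\ell$ as on $(T_\ell E)^{\otimes n}(1)$. After tensoring with $\Q$, the realisations of $\Eis_f$ lie in these summands and have coefficients in the symmetric tensors. The Betti realisation is the class $[\Omega_f] \in H^1(\Gamma,L \otimes \Q)$ of
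\[
\Omega_f=N^{-1}G_f(\tau)(\tau x+y)^{\otimes n}\,d\tau .
\]

\begin{lemma} \label{lem betti}
If $\rho_f$ is in the image of $\Res$, then $[\Omega_f]$ comes from $H^1(\Gamma,L)$.
\end{lemma}

\begin{proof}
Suppose $\Res(z)=\rho_f$. The Betti class of $z$ is integral and lies in the step $F^{n+1}$ of the Hodge filtration. It is thus represented by a logarithmic form of top degree, that is, by a modular form of weight $k$. This form has the same constant terms as $G_f$. The difference is a cusp form with rational cohomology class, and it vanishes by the Eichler--Shimura isomorphism.
\end{proof}

The next three sections prove the following analogue of Streng's theorem.

\begin{theorem} \label{thm image}
Let $k \geqslant 3$ and $f \in V$. Then $\rho_f$ is in the image of $\Res$ if and only if the following conditions hold:
\begin{enumerate}
\item[(i)] $\gcd(a,N)^nf(a) \in \Z$ for every $a \in \Z/N\Z$;
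\item[(ii)] $\rho_f(0)$ and $\rho_f(1)$ are integers;
\item[(iii)] if $N \equiv 4 \bmod 8$, then $(N/2)^nf(N/2)$ is even.
\end{enumerate}
\end{theorem}

Condition (iii) is empty for odd $k$, since then $f(N/2)=0$.

\section{Congruences with Siegel units} \label{sec siegel}

Fix a prime $\ell$, a function $f \in V$, and a cocycle $\xi \colon \Gamma \to L \otimes \Q$ representing $[\Omega_f]$. Let $m \geqslant 1$ and $Q=N\ell^m$. For a non-zero $v=(v_1,v_2) \in (\Z/Q\Z)^2$ with $0 \leqslant v_1<Q$, the Siegel function
\[
g_v=q^{B_2(v_1/Q)/2}\prod_{j \geqslant 0}(1-q^{j+v_1/Q}\zeta_Q^{v_2})\prod_{j \geqslant 1}(1-q^{j-v_1/Q}\zeta_Q^{-v_2})
\]
is a modular unit for $\Gamma(12Q^2)$ \cite[Chapter 2]{KL81}. The periods of $\frac{1}{2\pi i}d\log g_v$ define a homomorphism $\kappa_v \colon \Gamma(12Q^2) \to \Z$, and $\kappa_{-v}=\kappa_v$. Put
\[
\theta_m=\frac12\sum_{v \neq 0,\; N \mid v_2} f(v_1)\,\kappa_v \cdot (v_1y-v_2x)^{\otimes n},
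\]
where $v_1,v_2$ are now represented by integers in $(-Q/2,Q/2]$. Changing the representatives changes each term by a multiple of $\ell^{m-C}$, where $C$ denotes a constant independent of $m$. The following lemma is a form of the comparison theorem of \cite{Kin15}. We include a proof in order to fix the normalisation.

\begin{lemma} \label{lem soule}
There is a constant $C$ such that, for every $m$, we have $\xi \equiv -\theta_m \bmod \ell^{m-C}L_\ell$ on some congruence subgroup.
\end{lemma}

\begin{proof}
We may assume that $f$ takes values in $2\Z$. Fix $c>1$ with $c \equiv 1 \bmod 6N\ell$. Let $Y_m \to Y$ be the finite \'etale cover classifying the non-zero points $v$ of $E$ with $\ell^mv=tP$ for some $t \in \Z/N\Z$. These are the points $(v_1\tau+v_2)/Q$ with $v_1 \equiv t$ and $v_2 \equiv 0 \bmod N$. Kato's unit ${}_cg_v \in \OO(Y_m)^\times$ equals $g_v^{c^2}/g_{cv}$ up to a root of unity, and satisfies $\prod_{\ell v'=v}{}_cg_{v'}={}_cg_v$ \cite[Section 1]{Kat04}.

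Multiply the Kummer class of ${}_cg_v$ by the section $\frac12f(t)(Nv)^{\otimes n}$ of $E[\ell^m]^{\otimes n}$, and take the trace to $Y$. Under Poincar\'e duality, $Nv$ corresponds to $v_1y-v_2x$. The resulting classes are compatible as $m$ varies: this follows from the norm relation, since the points with $\ell v=0$ contribute $0$ modulo $\ell^{m-1}$. Their limit restricts to a Galois invariant class $\Theta \in H^1(\Gamma,L_\ell)$ with coefficients in the symmetric tensors. On $\Gamma(12Q^2)$ we have
\begin{equation} \label{eq Theta}
\Theta \equiv (c^2-c^{-n})\theta_m \mod \ell^m .
\end{equation}

The residue of a cocycle $\eta$ at $g\infty$ is the coefficient of $\mm_0$ in $g^{-1}\eta\bigl(g\sm{1}{w_a}{0}{1}g^{-1}\bigr)$. For $\xi$ it is $\rho_f(a)$. Since $g_v \circ g$ is a constant multiple of $g_{vg}$, the residue of $\Theta$ is
\[
\frac{w_a}{2N}\sum_t f(t)\lim_{m \to \infty}\sum_{\substack{j \bmod Q\\ j \equiv at \bmod N}}\frac{Q}{2}\Bigl(c^2B_2\bigl(\{\tfrac{j}{Q}\}\bigr)-B_2\bigl(\{\tfrac{cj}{Q}\}\bigr)\Bigr)j^n.
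\]
Expanding the Bernoulli polynomials shows that the summand is congruent modulo $\ell^{m-C}$ to $\frac{Q^{k-1}}{k}\bigl(c^2B_k(\{j/Q\})-c^{-n}B_k(\{cj/Q\})\bigr)$. By the distribution relation, the limit is $(c^2-c^{-n})\frac{N^{k-1}}{k}B_k(\{at/N\})$. So the residue of $\Theta$ is $-(c^2-c^{-n})\rho_f(a)$.

The class $\Theta+(c^2-c^{-n})[\Omega_f]$ is thus parabolic over $\Q_\ell$. It is Galois invariant, because $[\Omega_f]$ comes from $\Eis_f$. With our twist, parabolic cohomology is pure of weight $1-k \neq 0$ \cite{Del71,Del74}, so this class is zero. A given coboundary vanishes modulo $\ell^m$ on some congruence subgroup, and the lemma follows from \eqref{eq Theta}.
\end{proof}

\begin{proposition} \label{prop congruence}
The cocycle $\xi$ takes values in $L_\ell$ on some congruence subgroup if and only if $\gcd(a,N)^nf(a) \in \Z_\ell$ for every $a$.
\end{proposition}

\begin{proof}
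Assume the condition on $f$. Each vector $f(v_1)(v_1y-v_2x)^{\otimes n}$ is in $L_\ell$, since $\gcd(v_1,N)$ divides $v_1$ and $v_2$. Modulo $\ell^{m-C}$, the terms of $\theta_m$ indexed by $v$ and $-v$ agree, and those with $v=-v$ vanish. Hence $\theta_m$ takes values in $L_\ell$ for large $m$, and Lemma \ref{lem soule} applies.

Conversely, assume the condition on $\xi$ and take $m$ large. The coefficient of $\mm_0$ in $\theta_m$ is then $\ell$-integral on a congruence subgroup. The terms with $v_1=Q/2$ are $\ell$-integral on their own. The remaining terms add up to the period homomorphism of $\frac{1}{2\pi i}d\log(q^\alpha u)$, where $\alpha \in \Q$ and
\[
u=\prod_{0<j<Q/2} \; \prod_{\substack{d \geqslant 1\\ d \equiv \pm j \bmod Q}}(1-q^{d/N})^{f(j)j^n}.
\]
So for some $h \geqslant 1$ prime to $\ell$, the function $(q^\alpha u)^h$ is a modular unit for a congruence subgroup. Its Fourier coefficients are rational, hence have bounded denominators \cite[Theorem 3.52]{Shi71}. Some power of $u^h$ lies in $1+q^{1/N}\Z[[q^{1/N}]]$, and by Gauss's lemma so does $u^h$. The exponents $hf(j)j^n$ are therefore integers. Letting $m$ grow, we get $f(j)j^n \in \Z_\ell$ for all $j \geqslant 1$. Every class $a \bmod N$ contains a positive $j$ with the same $\ell$-adic valuation as $\gcd(a,N)$, which finishes the proof.
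\end{proof}

\section{The Eisenstein cocycle} \label{sec cocycle}

Write $\beta_j=B_j/j$ for $j \geqslant 1$, with $B_1=-\frac12$. We use the von Staudt--Clausen theorem freely, together with the classical fact \cite[Chapter 2]{Lan90} that
\begin{equation} \label{eq adams}
(c^j-1)\beta_j \in \Z_\ell \qquad (c \in \Z_\ell^\times).
\end{equation}
Let $\gamma_\infty=\sm{1}{N}{0}{1}$ and $\gamma_0=\sm{1}{0}{-1}{1}$. The first fixes $x$ and sends $y$ to $y+Nx$. The second fixes $y$ and sends $x$ to $x-y$. In this section and the next, $r$ is an even integer with $2 \leqslant r \leqslant n$, and $s=k-r$. The \emph{period vector} of $f$ is
\begin{equation} \label{eq period}
\Pi_f=\sum_r \varpi_r\mm_{r-1}, \qquad -\varpi_r=\frac{N^n\beta_r}{2s}\sum_t f(t)B_s\bigl(\{\tfrac tN\}\bigr)+\rho_f(1)N^{r-1}\beta_r+\rho_f(0)\beta_s .
\end{equation}

\begin{lemma} \label{lem cocycle}
The class $[\Omega_f]$ is represented by a cocycle $\xi_f$ with values in the rational symmetric tensors such that
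\[
\xi_f(\gamma_\infty)=\rho_f(1)\mm_0, \qquad \xi_f(\gamma_0)=(-1)^n\rho_f(0)\mm_n+(1-\gamma_0)\Pi_f .
\]
\end{lemma}

\begin{proof}
A primitive $F$ of $\Omega_f$ gives the cocycle $\gamma \mapsto F(\gamma\tau)-\gamma F(\tau)$. For $w \geqslant 1$, put
\[
b_w=\sum_{j=0}^n w^j\beta_{j+1}\mm_j, \qquad J_w(\tau)=\frac1w\int_0^\tau(tx+y)^{\otimes n}dt-b_w .
\]
Then $J_w$ is obtained from $\frac1w\int_{wB}^\tau(tx+y)^{\otimes n}dt$ by the linear substitution $B^j \mapsto B_j$. This substitution sends $p(B+1)-p(B)$ to $p'(0)$ for any polynomial $p$. Hence $J_w(\tau+w)-\sm{1}{w}{0}{1}J_w(\tau)=\mm_0$.

Let $\iota=\sm{0}{-1}{1}{0}$, so that $\gamma_0=\iota\sm{1}{1}{0}{1}\iota^{-1}$ and $\iota\mm_j=(-1)^{n-j}\mm_{n-j}$. Choose primitives $F_\infty$ and $F_0$ such that, as $\tau \to i\infty$,
\[
F_\infty(\tau)=\rho_f(1)J_N(\tau)+o(1), \qquad \iota^{-1}F_0(\iota\tau)=\rho_f(0)J_1(\tau)+o(1).
\]
The cocycle of $F_\infty$ satisfies the two formulas of the lemma, with $\Pi_f$ replaced by the constant
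\[
F_\infty-F_0=-\int_0^{i\infty}\Omega_f-\rho_f(1)b_N+\rho_f(0)\,\iota b_1 .
\]
The integral is regularised by analytic continuation of the Mellin transform, as in \cite[Section 2]{Zag91}. The Dirichlet series of $G_f$ is $\zeta(z)L(f,z-k+1)$, where $L(f,z)=\sum_{d \geqslant 1}f(d)d^{-z}$. So for $2 \leqslant j \leqslant n$, the coefficient of $\mm_{j-1}$ in the integral is
\[
N^{j-1}\frac{(j-1)!\,\zeta(j)}{(-2\pi i)^j}L(f,1+j-k)=-\frac{(j-1)!\,\zeta(j)}{(-2\pi i)^j}\cdot\frac{N^n}{k-j}\sum_t f(t)B_{k-j}\bigl(\{\tfrac tN\}\bigr).
\]
For even $j$ the first fraction on the right is $-\beta_j/2$, and the coefficient of $\mm_{j-1}$ in $F_\infty-F_0$ is $\varpi_j$. For odd $j$ this coefficient is zero, since the sum over $t$ vanishes by parity, $\beta_j=0$, and $\rho_f(0)\beta_{k-j}=0$. The coefficient of $\mm_0$ is irrelevant because $\gamma_0$ fixes $\mm_0$. We remove the coefficient of $\mm_n$ by adding a multiple of $\mm_n$ to $F_\infty$, which does not change the value at $\gamma_\infty$.

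The resulting cocycle $\xi_f$ differs from a rational cocycle by the coboundary of a complex symmetric tensor $u$. Both $(1-\gamma_\infty)u$ and $(1-\gamma_0)u$ are rational. No non-zero symmetric tensor is fixed by both matrices, so $u$ is rational.
\end{proof}

Let $c \in \Z_\ell^\times$ act on $L^{(j)} \otimes \Q_\ell$ as $c^{j+1}$. Let $Z_\ell \subset L \otimes \Q_\ell$ be the $\Z_\ell$-module of sums $u_0+u_\infty$ such that, modulo $L_\ell$, the vector $u_0$ is fixed by $\gamma_0$ and the vector $u_\infty$ is fixed by $\gamma_\infty$ and by $\Z_\ell^\times$. These vectors need not be symmetric.

\begin{proposition} \label{prop descent}
Assume that $f$ satisfies conditions \textup{(i)} and \textup{(ii)} of Theorem \ref{thm image}, and that $\Pi_f \in Z_\ell$ for every prime $\ell$. Then $\Eis_f$ comes from $\CH^{n+1}(E^n,n+1)$.
\end{proposition}

\begin{proof}
Fix $\ell$ and write $\Pi_f=u_0+u_\infty$ as above.

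\emph{Step 1: integrality on $\Gamma$.} The elements $\gamma$ with $\xi_f(\gamma)-(1-\gamma)u_\infty \in L_\ell$ form a subgroup of $\Gamma$. It contains $\gamma_0$ and $\gamma_\infty$ by Lemma \ref{lem cocycle}, and some $\Gamma(M)$ with $N \mid M$ by Proposition \ref{prop congruence}. These generate $\Gamma$, by the following classical argument. Take an element of $\Gamma$ with first row $(a,b)$, and work modulo $M$. Multiplying on the right alternately by powers of $\gamma_0$ and $\gamma_\infty$, we can make $a$ invertible, then $b=N$, then $a=1$, then $b=0$. What remains is a power of $\gamma_0$.

\emph{Step 2: integrality on $\pi_1(Y)$.} The Tate curve over $\Q((q^{1/N}))$, with the point $q^{1/N}$, gives a decomposition $\pi_1(Y)=\widehat{\Gamma} \rtimes \Gal(\Qb/\Q)$, in which the Galois group acts on the coefficients of Puiseux series. If $\sigma \in \Gal(\Qb/\Q)$ has cyclotomic character $c$, then $\sigma\gamma_\infty\sigma^{-1}=\gamma_\infty^c$. Moreover $\sigma$ acts on $T_\ell E$ by $x \mapsto cx$ and $y \mapsto y$, hence on $L^{(j)} \otimes \Z_\ell$ by $c^{j+1}$.

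The $\ell$-adic realisation of $\Eis_f$ is represented by a continuous cocycle $\tilde\xi$ on $\pi_1(Y)$ which extends $\xi_f$ and takes values in the symmetric tensors. Put $\eta(\gamma)=\tilde\xi(\gamma)+\rho_f(1)(1-\gamma)b_N$. By the proof of Lemma \ref{lem cocycle},
\[
\eta(\gamma_\infty^h)=\rho_f(1)\sum_j\frac{N^jh^{j+1}}{j+1}\mm_j \qquad (h \in \widehat{\Z}),
\]
so that $\eta(\gamma_\infty^c)=\sigma\eta(\gamma_\infty)$. Evaluating $\eta$ on $\sigma\gamma_\infty=\gamma_\infty^c\sigma$, we find that $\gamma_\infty^c$ fixes the symmetric tensor $\eta(\sigma)$. Thus $\eta(\sigma) \in \Q_\ell\mm_n$, and $\tilde\xi(\sigma) \in L_\ell+\Q_\ell\mm_n$ by \eqref{eq adams}.

Now consider the cocycle $\tilde\xi(\gamma)-(1-\gamma)u_\infty$ modulo $L_\ell$. It vanishes on the normal subgroup $\widehat{\Gamma}$ by Step 1, so its values are fixed by $\Gamma$. Its value at $\sigma$ has the form $\lambda\mm_n$. The coefficient of $\mm_0$ in $(\gamma_0-1)\lambda\mm_n$ is $\pm\lambda$, so $\lambda \in \Z_\ell$. The cocycle is therefore zero, and the $\ell$-adic realisation of $\Eis_f$ comes from $H^{n+1}(E^n,\Z_\ell(n+1))$.

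\emph{Step 3: motivic integrality.} The obstruction to lifting $\Eis_f$ to the group $\CH^{n+1}(E^n,n+1)=H^{n+1}_{\mathcal M}(E^n,\Z(n+1))$ is its image in $H^{n+1}_{\mathcal M}(E^n,\Q/\Z(n+1))$. For a smooth variety over $\Q$, motivic and \'etale cohomology with finite coefficients agree in degrees at most the weight, by the Rost--Voevodsky theorem \cite{Voe11,GL01}. By Step 2, the \'etale image of the obstruction vanishes at every $\ell$.
\end{proof}

\section{Computing the period vector} \label{sec periods}

Fix a prime $\ell$, and let $\fa_r=\{\lambda \in \Q_\ell : \lambda\mm_{r-1} \in Z_\ell\}$. This is a $\Z_\ell$-submodule of $\Q_\ell$ containing $\Z_\ell$. In particular it is closed.

\begin{lemma} \label{lem ideal}
The module $\fa_r$ contains:
\begin{enumerate}
\item[(a)] the number $(r-1)!/(s\gcd(N,24))$;
\item[(b)] the numbers $\ell^{s-1}\beta_r$ and $\ell\,(s-1)!\,\beta_r$, and also $\beta_r$ if $\ell \mid N$.
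\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\partial$ be the derivation with $\partial x=y$ and $\partial y=0$. Then $\gamma_0=\exp(-\partial)$ and $\partial\mm_j=(n-j+1)\mm_{j-1}$. Put $j=r-1$, so that $n-j+1=s$. We first find $z \in L^{(j)}$ with $\partial z=j!\,\mm_{j-1}$. Let $\mm'_h$ and $\mm''_h$ be the analogues of $\mm_h$ for the first $j$ and the last $n-j$ tensor factors, with $\mm''_h=0$ for $h>n-j$. Take $z=\sum_{h=0}^jz_h\mm'_h \otimes \mm''_{j-h}$ with $z_0=0$. It suffices that
\[
(j-h)z_{h+1}+(n-2j+h+1)z_h=j! \qquad (0 \leqslant h<j),
\]
and by induction the solution satisfies $z_h \in (j-h)!\,\Z$.

Let $g=\gcd(N,24)$. The vector $u_0=\frac{j!}{sg}\mm_j-\frac zg$ is killed by $\partial$, hence fixed by $\gamma_0$. The vector $u_\infty=z/g$ is fixed modulo $L_\ell$ by $\gamma_\infty$ because $g \mid N$, and by $c \in \Z_\ell^\times$ because $c^r-1 \in 24\Z_\ell$.

(b) Let $\lambda \in \Z_\ell$. By \eqref{eq adams}, the vector $\lambda\beta_r\mm_{r-1}$ is fixed by $\Z_\ell^\times$ modulo $L_\ell$. Moreover
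\[
(\gamma_\infty-1)\lambda\beta_r\mm_{r-1}=B_r\sum_{h=1}^{s-1}\frac{\lambda N^h}{h}\binom{r-1+h}{h-1}\mm_{r-1+h}.
\]
In each of the three cases we have $\lambda N^h/h \in \ell\Z_\ell$ for $1 \leqslant h<s$, so this vector is in $L_\ell$.
\end{proof}

We will combine this lemma with the estimate
\begin{equation} \label{eq estimate}
12\,\ell^{j-2}B_j/j! \in \Z_\ell \qquad (j \geqslant 2 \text{ even}).
\end{equation}
It follows from $v_\ell(B_j/j!) \geqslant -\lfloor j/(\ell-1) \rfloor$, a consequence of the von Staudt--Clausen theorem and Legendre's formula.

Next we introduce coordinates on $V$. Let $[a]$ be the indicator function of $a \bmod N$, and put
\[
\phi_a=N^{-n}\bigl([a]+(-1)^k[-a]\bigr), \qquad \psi_0=\phi_0, \qquad \psi_a=w_a^n(\phi_a-\phi_0) \quad (a \neq 0).
\]
Write $f=\sum_{a \in I}e_a\psi_a$, and set $e_a=0$ for $a \notin I$. Condition (i) of Theorem \ref{thm image} says that the $e_a$ are integers, except that $e_0$ and $e_{N/2}$ are only required to lie in $\frac12\Z$. Condition (iii) says that $e_{N/2} \in \Z$ if $N \equiv 4 \bmod 8$. With $S_j(t)=(B_j(t)-B_j)/j$, we have
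\begin{equation} \label{eq lambda}
\rho_f(0)=-e_0\beta_k, \qquad \lambda(f):=N\rho_f(0)-\rho_f(1)=N\sum_{a \neq 0}e_aw_a^nS_k(a/N).
\end{equation}
For even $k$ we have $12 \mid d_k$. So, given (i), condition (ii) says that $e_0 \in d_k\Z$ and $\lambda(f) \in \Z$. Formula \eqref{eq period} becomes
\begin{equation} \label{eq varpi}
-\varpi_r=e_0\bigl(\beta_r\beta_s-\beta_k(N^r\beta_r+\beta_s)\bigr)+\sum_{a \neq 0}e_aw_a^n\beta_r\bigl(S_s(a/N)-N^rS_k(a/N)\bigr).
\end{equation}

We record two properties of $S_j$ for $j \geqslant 2$. First, $S_j(t+1)-S_j(t)=t^{j-1}$. By continuity, $S_j(\Z_\ell) \subset \Z_\ell$, and
\begin{equation} \label{eq half}
2^{j-1}S_j(t) \equiv 2^{j-1}S_j(\tfrac12)=(1-2^j)\beta_j \mod \Z_2 \qquad (t \in \tfrac12+\Z_2).
\end{equation}
Second, for integers $b$ and $w \geqslant 1$ with $\ell \mid w$,
\begin{equation} \label{eq polar}
w^{j-1}S_j(b/w)=\frac{b^j}{jw}+\sum_{h=1}^{j-1}\binom{j-1}{h-1}\beta_hw^{h-1}b^{j-h} \in \frac{b^j}{jw}+\frac12\Z_\ell .
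\end{equation}

\begin{lemma} \label{lem kummer}
If $k$ is even and $e_0 \in d_k\Z$, then the first term of \eqref{eq varpi} lies in $\fa_r$.
\end{lemma}

\begin{proof}
We have $e_0\beta_k \in \Z$. Also $(N^r-1)\beta_r \in \fa_r$, by \eqref{eq adams} if $\ell \nmid N$ and by Lemma \ref{lem ideal}(b) otherwise. It therefore suffices to show that $e_0\Xi \in \fa_r$, where $\Xi=\beta_r\beta_s-\beta_k(\beta_r+\beta_s)$. Let $\Xi^*$ be the same expression in the numbers $\beta_j^*=(1-\ell^{j-1})\beta_j$.

Let $c$ be a topological generator of $\Z_\ell^\times/\{\pm1\}$. The regularised Bernoulli measure \cite[Chapters 2 and 4]{Lan90} gives a $\Z_\ell$-valued measure on this group whose $j$th moment is $(c^j-1)\beta_j^*$ for all even $j \geqslant 2$. Write this measure as $A[1]+([c]-1)\nu$, with $A \in \Z_\ell$ and $\nu$ a $\Z_\ell$-valued measure. Then $\beta_j^*=Ap_j+\nu_j$, where $p_j=1/(c^j-1)$ and $\nu_j$ is the $j$th moment of $\nu$. The identity $p_rp_s-p_k(p_r+p_s)=p_k$ gives
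\[
\Xi^* \equiv Ap_k(A-\nu_r-\nu_s)+Ap_r(\nu_s-\nu_k)+Ap_s(\nu_r-\nu_k) \mod \Z_\ell .
\]
The last two terms are integral, because $c^j-1$ divides $t^j-1$ for $t \in \Z_\ell^\times$ and even $j$. Since $e_0Ap_k=e_0(\beta_k^*-\nu_k) \in \Z_\ell$, we get $e_0\Xi^* \in \Z_\ell$.

On the other hand,
\[
\Xi-\Xi^*=(\ell^{r-1}+\ell^{s-1}-\ell^{n})\beta_r\beta_s-\ell^{k-1}\beta_k(\beta_r+\beta_s)-\beta_k^*(\ell^{r-1}\beta_r+\ell^{s-1}\beta_s).
\]
Thus $e_0(\Xi-\Xi^*)$ is a $\Z_\ell$-linear combination of $\ell^{r-1}\beta_r$, $\ell^{s-1}\beta_s$ and the two numbers
\[
12\ell^{r-1}\beta_r\beta_s=\frac{12\ell^{r-2}B_r}{r!}\cdot\ell B_s\cdot\frac{(r-1)!}{s}, \qquad 12\ell^{s-1}\beta_r\beta_s=\frac{12\ell^{s-2}B_s}{s!}\cdot\ell\,(s-1)!\,\beta_r .
\]
These two numbers are in $\fa_r$ by \eqref{eq estimate} and Lemma \ref{lem ideal}. For even $j$, the number $\ell^{j-1}\beta_j$ is in $\Z_\ell$ unless $\ell=j=2$, when it is $\frac16$. For $\ell=2$ we have $\frac16 \in \fa_r$ if $r=2$, since $1/s \in \fa_2$, and also if $s=2$, since then $2\beta_r \in \fa_r$.
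\end{proof}

\begin{proposition} \label{prop periods}
Assume that $f$ satisfies \textup{(i)} and \textup{(ii)}. Then $\varpi_r \in \fa_r$, except possibly when $\ell=2$ and both $k$ and $N$ are even. In that case
\begin{equation} \label{eq two}
-\varpi_r \equiv \mu\,2^{r-2}(1-2^s)\beta_r\beta_s \mod \fa_r
\end{equation}
for an integer $\mu \equiv 2e_{N/2} \bmod 2$, which is divisible by $8$ if $N \equiv 2 \bmod 4$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem kummer}, only the sum over $a$ in \eqref{eq varpi} matters.

\emph{Case 1: $\ell \nmid N$.} For a positive integer $t$, we have
\[
\beta_r\bigl(S_s(t)-N^rS_k(t)\bigr)=\sum_{0 \leqslant h<t}\beta_rh^{s-1}\bigl(1-(Nh)^r\bigr).
\]
The terms with $\ell \nmid h$ are in $\Z_\ell$ by \eqref{eq adams}, and the others are in $\ell^{s-1}\beta_r\Z_\ell \subset \fa_r$. By continuity the left-hand side is in $\fa_r$ for all $t \in \Z_\ell$, in particular for $t=a/N$.

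In the other cases $\ell \mid N$, so $\beta_r \in \fa_r$. The terms involving $S_k$ add up to $-N^{r-1}\beta_r\lambda(f) \in \fa_r$. The terms $e_aw_a^n\beta_rS_s(a/N)$ with $\ell \nmid w_a$ are also in $\beta_r\Z_\ell$. We are left with those for which $\ell \mid w_a$.

\emph{Case 2: $\ell \mid N$, and $4 \mid N$ if $\ell=2$.} By \eqref{eq polar},
\[
w_a^n\beta_rS_s(a/N) \in \frac{\ell^{r-2}B_r}{r!}\cdot\frac{(r-1)!}{s}\,\Z_\ell+\beta_r\Z_\ell .
\]
Here $\gcd(N,24) \in 12\Z_\ell$, so this lies in $\fa_r$ by \eqref{eq estimate} and Lemma \ref{lem ideal}. This disposes of every term with $e_a \in \Z_\ell$. The only other possibility is $\ell=2$, $k$ even and $a=N/2$. By the equality in \eqref{eq half}, that term gives \eqref{eq two} with $\mu=2e_{N/2}$.

\emph{Case 3: $\ell=2$ and $N \equiv 2 \bmod 4$.} If $w_a$ is even, then $a/N \in \frac12+\Z_2$. Put $\mu=2\sum e_a(w_a/2)^n$, the sum being over these $a$. Applying \eqref{eq half} with $j=s$ gives \eqref{eq two}, and applying it with $j=k$ gives
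\[
\lambda(f) \equiv \tfrac14\mu N(1-2^k)\beta_k \mod \Z_2 .
\]
If $k$ is odd, then $\beta_s=0$ and so $\varpi_r \in \fa_r$. If $k$ is even, then $v_2(\beta_k) \leqslant -2$, and $\lambda(f) \in \Z$ forces $8 \mid \mu$.
\end{proof}

The remaining $2$-adic term is detected by the following lemma. For $u \in L \otimes \Q_2$, let $\Sigma_j(u)$ be the sum of the coefficients in $u$ of the words in $L^{(j)}$.

\begin{lemma} \label{lem parity}
Let $k$ be even and $N \equiv 4 \bmod 8$. If $u \in L \otimes \Q_2$ is fixed modulo $L_2$ by $\gamma_0$ or by $\gamma_\infty$, then $4\Sigma_1(u) \in \Z_2$.
\end{lemma}

\begin{proof}
In the first case, the polynomial $p(X)=\sum_j\Sigma_j(u)X^j$ satisfies $p(X+1)-p(X) \in \Z_2[X]$. So $p-p(0)$ is a $\Z_2$-linear combination of the polynomials $S_j$ with $j \geqslant 1$, whose linear coefficients $B_{j-1}$ lie in $\frac12\Z_2$.

In the second case, the component of $(\gamma_\infty-1)u$ in $L^{(1)} \otimes \Q_2$ is $N\Sigma_0(u)\mm_1$, so $N\Sigma_0(u) \in \Z_2$. Next,
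\[
\Sigma_2((\gamma_\infty-1)u)=(n-1)N\Sigma_1(u)+\tbinom n2N^2\Sigma_0(u) \in \Z_2 .
\]
As $n-1$ is odd, we get $N\Sigma_1(u) \in \Z_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm image}]
Assume (i), (ii) and (iii). In the exceptional case of Proposition \ref{prop periods}, we then have $8 \mid \mu N$. By \eqref{eq estimate}, the right-hand side of \eqref{eq two} lies in $\frac{\mu}{8}\cdot\frac{(r-1)!}{s}\Z_2$, hence in $\fa_r$ by Lemma \ref{lem ideal}(a). So $\Pi_f \in Z_\ell$ for all $\ell$, and Proposition \ref{prop descent} shows that $\rho_f$ is in the image of $\Res$.

Conversely, let $\rho_f$ be in the image. Then (ii) is clear, and (i) follows from Lemma \ref{lem betti} and Proposition \ref{prop congruence}. Suppose that $k$ is even and $N \equiv 4 \bmod 8$, and take $\ell=2$. By Lemma \ref{lem betti}, there is $u \in L \otimes \Q$ with $\xi_f(\gamma)-(1-\gamma)u \in L$ for all $\gamma$. By Lemma \ref{lem cocycle}, $u$ is fixed by $\gamma_\infty$ and $\Pi_f-u$ is fixed by $\gamma_0$, modulo $L$. Lemma \ref{lem parity} gives $4n\varpi_2=4\Sigma_1(\Pi_f) \in \Z_2$. It also gives $4n\fa_2 \subset \Z_2$. By \eqref{eq two}, we deduce that $4n\mu\beta_2\beta_n \in \Z_2$. Since $v_2(4n\beta_2\beta_n)=-1$, the integer $\mu$ is even, which is (iii).
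\end{proof}

\section{The order and the structure of $\Cl_k(N)$} \label{sec class group}

\begin{proof}[Proof of Theorem \ref{thm order}]
For $k=2$, the formula is the product of the two indices computed in \cite[Propositions 5.4 and 5.6]{Bru26}. Let $k \geqslant 3$. As in that paper, we insert an auxiliary lattice and use generalised indices. Let $U \subset V$ be the lattice defined by (i), (ii) and (iii), and let $\Lambda=\bigoplus_{a \in I}\Z\psi_a$. By Theorem \ref{thm image},
\[
|\Cl_k(N)|=(\Div_k:\rho(\Lambda)) \cdot (\Lambda:U).
\]
The functions $w_a^n\phi_a$ with $a \in I$ also form a basis of $\Lambda$. The image of $w_a^n\phi_a$ under $\rho$ takes the value $-w_bw_a^nB_k(\{ab/N\})/k$ at $b \in I$. Hence
\[
(\Div_k:\rho(\Lambda))=|D_{k,N}|\prod_{a \in I}\frac{w_a^{k-1}}{k}.
\]

The sublattice $U \cap \Lambda$ of $\Lambda$ is cut out by $e_0 \in d_k\Z$ and $\lambda(f) \in \Z$, and $\lambda$ does not involve $e_0$. Its index is thus $d_kh$, where $h$ is the order of the image of $\lambda(\Lambda)$ in $\Q/\Z$. We compute $v_\ell(h)$ from \eqref{eq lambda}. If $\ell \nmid w_a$, then $\lambda(\psi_a) \in \Z_\ell$. If $\ell \mid w_a$ and $a/N=b/w_a$, then \eqref{eq polar} gives
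\[
\lambda(\psi_a) \in \frac{N}{w_a}\Bigl(\frac{b^k}{kw_a}+\frac12\Z_\ell\Bigr).
\]
So for $\ell \mid N$, all the $\lambda(\psi_a)$ have valuation at least $-v_\ell(kN)$. Equality holds for $a=1$, unless $\ell=2$ and $v_2(kN)=1$. In that case $k$ is odd and $N \equiv 2 \bmod 4$, and $\lambda(\Lambda) \subset \Z_2$ by \eqref{eq half}. Therefore $h=N\gcd(k,N^\infty)$, except in that case, where $h$ is half of this number.

By (iii) and Proposition \ref{prop periods}, we have $U \subset \Lambda$ unless $k$ is even and $8 \mid N$. In this last case, $U \cap \Lambda$ is the subgroup of $U$ where $e_{N/2} \in \Z$. The number $\lambda(\frac12\psi_{N/2})=\frac N4(1-2^k)\beta_k$ has denominator dividing $h$, so it is congruent modulo $\Z$ to $\lambda(f')$ for some $f' \in \Lambda$ with $e_0=0$. Then $\frac12\psi_{N/2}-f' \in U$, and $(U:U \cap \Lambda)=2$. In all cases $(\Lambda:U)=d_kN\gcd(k,N^\infty)/\delta_{k,N}$.
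\end{proof}

\begin{proof}[Proof of Theorem \ref{thm structure}]
Here $k \geqslant 2$. The hypothesis implies that $\ell$ is odd and $\ell^2 \nmid N$. Put $\Delta=\Div_k \otimes \OO$, and let $T$ be the operator on $\Delta \otimes \Q$ given by
\[
(Tf)(b)=\frac{w_b}{k}\sum_{a \in \Z/N\Z}B_k(\{ab/N\})\,w_a^nf(a).
\]
We first show that the elementary divisors of $T$ with respect to $\Delta$ are the $x_{\chi,d}$.

The lattice $\Delta$ is the direct sum of its eigenspaces for $(\Z/N\Z)^\times$, and $T$ maps the $\chi$-eigenspace to the $\overline\chi$-eigenspace. The bases of \cite[Lemma 2.2]{Bru26} are $\OO$-bases of these eigenspaces. By \cite[Proposition 3.3 and Section 4]{Bru26}, the matrix of $T$ in these bases is
\[
-L(\chi,1-k)\bigotimes_{p \mid N}A_p, \qquad A_p=\bigl(p^{nm+m'}a_{m,m'}\bigr)_{v_p(N_\chi) \leqslant m,m' \leqslant v},
\]
where $v=v_p(N)$ and the $a_{m,m'}$ are as follows. If $p \mid N_\chi$, they form an anti-triangular matrix over $\Z[1/p]$ with anti-diagonal entries $p^{m-kv_p(N_\chi)}$. If $p \nmid N_\chi$, then
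\[
a_{m,m'}=\begin{cases}
\varphi(p^m)\overline\chi(p)^{v-m-m'} & \text{if } m+m' \leqslant v,\\
p^{m+k(v-m-m')}(1-\chi(p)p^{k-1}) & \text{if } m+m'>v,
\end{cases}
\]
and $\det(a_{m,m'})=\pm p^{v(v+1)/2}(1-\overline\chi(p)p^{-k})^v$.

Put $\epsilon_p=1-\chi(p)p^k$. If $p \mid N_\chi$, or if $p=\ell$ (so that $v=1$), these formulas show that $A_p$ is invertible over $\OO$, and $\epsilon_p$ is a unit. Otherwise $a_{m,m'} \equiv \varphi(p^m)p^{k(v-m-m')} \bmod \epsilon_p$ for all $m,m'$. Clearing the row and the column of the unit $a_{0,0}$ therefore leaves a block of size $v$ divisible by $\epsilon_p$. By the determinant formula, this block is $\epsilon_p$ times an invertible matrix. In every case $A_p$ has elementary divisors $1,\epsilon_p,\ldots,\epsilon_p$, which proves the claim.

It follows that $M=\Delta/(\Delta \cap T\Delta)$ is the direct sum in the theorem, with no summand omitted. For $k \geqslant 3$, Theorem \ref{thm image} says that $\Cl_k(N) \otimes \OO=M$.

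Let $k=2$. The lattice $T\Delta$ has as a basis the divisors $D_a \colon b \mapsto \frac{w_b}{2}B_2(\{ab/N\})$ with $a \in I$. For $a \neq 0$ these are the divisors of the Siegel units, while $D_0$ has degree $\delta_{2,N}$ \cite[Lemma 5.3 and proof of Proposition 5.4]{Bru26}. We have
\[
D_a(b) \equiv w_b\Bigl(\frac{a^2b^2}{2N^2}+\frac1{12}\Bigr) \mod \Z_\ell .
\]
So $\sum e_aD_a$, with $e_a \in \OO$, lies in $\Delta$ exactly when $\sum e_a \in 12\OO$ and $\sum a^2e_a \in N\OO$. For $e_0=0$, these are the conditions of \cite[Theorem 1.2]{Str23} at $\ell$. Hence the degree zero part of $\Delta \cap T\Delta$ is spanned by the divisors of modular units. Moreover $D_0-3D_1+3D_2-D_3$ lies in $\Delta \cap T\Delta$. The degree map thus gives an exact sequence
\[
0 \to \Cl_2(N) \otimes \OO \to M \to \OO/\delta_{2,N}\OO \to 0 .
\]
The last map factors through the component of $M$ for $\chi=1$. This component is killed by $\delta_{2,N}$, which is $x_{1,N}$ times a unit. So the sequence splits, and we may cancel the summand $\OO/x_{1,N}\OO$.
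\end{proof}

\section{The Kuga--Sato variety} \label{sec KS}

Let $W \to X_1(N)$ be the smooth compactification of $E^n$ constructed by Deligne and Scholl \cite{Del71,Sch90}, and let $W^\infty$ be the union of its cuspidal fibres. The group $G=(\Z/N\Z \rtimes \{\pm1\})^n \rtimes \mathfrak{S}_n$ acts on $W$, through translations by $P$, inversions and permutations. Let $\varepsilon$ be the character of $G$ equal to $1$ on translations and to $-1$ on each inversion of a factor and each transposition. Denote $\varepsilon$-coinvariants by a subscript. The group $\CC_1^{k,\Q}(N)$ of \cite[Definition 6.1]{Bru26} is the image of the push-forward
\[
\CH^n(W^\infty,n)_\varepsilon \longrightarrow \CH^{n+1}(W,n)_\varepsilon .
\]

\begin{proof}[Proof of Theorem \ref{thm KS}]
For the first assertion, we follow Scholl's method \cite[Sections 2 and 3]{Sch90} with coefficients in $R$. Since $|G|$ is invertible in $R$, taking $\varepsilon$-coinvariants is exact. Since $2$ is invertible, we may pass to a quadratic extension of the residue field at each cusp, and so assume that the N\'eron polygons are split.

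Stratify $W^\infty$ by the number $d$ of coordinates which map to a node of the polygon. Over a given cusp, $G$ permutes the components of each stratum transitively, because $P$ generates the component group. Each component is isomorphic to $\Gm^{n-d} \times \Phi_d$, where $\Phi_d$ is the fibre over the origin in the resolution of the toric variety $x_1y_1=\cdots=x_dy_d$. This variety corresponds to the cone over a $d$-dimensional cube, and the resolution subdivides the cube at the centres of its faces of dimension $d,d-1,\ldots,2$. So $\Phi_d$ is a point if $d=1$, and is the smooth projective toric divisor attached to the centre of the cube if $d \geqslant 2$. The stabiliser of the component contains a copy of the symmetry group of the cube. This copy acts trivially on $\Gm^{n-d}$, and $\varepsilon=-1$ on its reflections.

Let $d \geqslant 1$. Each simplex of the subdivision belongs to a flag of faces $F_1 \subset \cdots \subset F_d$: it is spanned by some endpoints of the edge $F_1$ and some centres of $F_2,\ldots,F_d$. If it contains both endpoints or neither, it is stable under the reflection reversing $F_1$. If it contains exactly one and $d \geqslant 2$, it is stable under a diagonal reflection of $F_2$. Thus every orbit closure in $\Phi_d$ is stable under a reflection. As $\Phi_d$ is cellular, the higher Chow groups of $\Gm^{n-d} \times \Phi_d$ are generated by products of classes on $\Gm^{n-d}$ with orbit closures. Their $\varepsilon$-parts therefore vanish.

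By localisation, only the stratum $d=0$ contributes. The higher Chow ring of $\Gm^n$ is free over that of the base field, on the symbols in subsets of the coordinates $t_1,\ldots,t_n$. So the part of $\CH^n(\Gm^n,n) \otimes R$ on which every inversion acts by $-1$ is free of rank one on $\{t_1,\ldots,t_n\}$. The whole stabiliser acts on this symbol by $\varepsilon$, because $N$ is invertible. Hence $\CH^n(W^\infty,n)_\varepsilon \otimes R \cong \Div_k \otimes R$. The map $\Res$ factors through the $\varepsilon$-coinvariants, since it can be read off from forms $F(\tau)\,d\tau \wedge dz_1 \wedge \cdots \wedge dz_n$. The localisation sequence for $W^\infty \subset W$ now identifies $\CC_1^{k,\Q}(N) \otimes R$ with the cokernel of $\Res \otimes R$.

For the second assertion we use integer coefficients. The sections $s_a=(a_1P,\ldots,a_nP)$ of $W$, for $a \in (\Z/N\Z)^n$, are permuted by $G$. The composite
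\[
\CH^{n+1}(W,n) \xrightarrow{\ \sum_as_a^*\ } \CH^{n+1}(X_1(N),n) \longrightarrow \CH^n(\operatorname{Spec}\Q,n)=K_n^M(\Q)
\]
is therefore $G$-invariant, and modulo $2$ it factors through the $\varepsilon$-coinvariants. At the rational cusp $\infty$, the component group is cyclic of order $N$ and generated by $P$. Let $H \subset W$ be the closure of the identity component $\Gm^n$ of the fibre at this cusp. The section $s_0$ meets $H$ transversally in one rational point, and the other sections $s_a$ do not meet it. For $u \in K_n^M(\Q)$, the class $[H] \cdot u$ comes from $\CH^n(W^\infty,n)$, and the composite sends it to $u$. So $\CC_1^{k,\Q}(N)$ surjects onto $K_n^M(\Q)/2$. This group is infinite for $n=1$, and also for $n=2$, because the tame symbols map $K_2(\Q)$ onto $\bigoplus_p\mathbf{F}_p^\times$.
\end{proof}

\end{document}
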